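\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{Questionx}{Question}
\theoremstyle{plain}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ig}{\mathrm{Ig}}

\title[Infinitesimal automorphisms of elliptic surfaces]{Infinitesimal automorphisms of elliptic surfaces:\\ existence and optimal bounds}
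\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin showed that a non-isotrivial elliptic surface $X\to C$ in characteristic $p$ has $\Aut_X^0\cong\mu_{p^n}$, and he bounded $n$ by the genus of $C$ and the multiplicities of the fibers. We replace his necessary conditions by a necessary and sufficient one, which computes the vertical part of $\Aut_X^0$ from the Jacobian and the local Weil--Ch\^atelet classes of $X$. We deduce that every $\mu_{p^n}$ occurs, classify the possible Jacobians and multiplicities, and find the smallest possible genus of $C$ for all $p$ and $n$. Martin's genus bound is attained for $p\ge5$. The optimal bound is three times as large for $p=3$ and asymptotically eight times as large for $p=2$. Finally, we prove a sharp bound on $h^0(X,T_X)$ for all elliptic surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
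\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The identity component $\Aut_X^0$ of the automorphism scheme of a projective variety $X$ over $k$ can be finite and non-trivial. Its basic invariants are its length and the dimension of its Lie algebra $H^0(X,T_X)$. We study them for an elliptic surface $f\colon X\to C$. This means that $X$ is smooth and projective and that $f$ is a relatively minimal fibration whose generic fiber is smooth of genus one. We do not require a section. The \emph{vertical component} of $\Aut_X^0$ is the kernel of the natural map $f_*\colon\Aut_X^0\to\Aut_C^0$.

Extending work of Rudakov and Shafarevich \cite{RS}, Martin \cite[Theorems (B) and (C)]{Mar} proved that if $f$ is not isotrivial, then $\Aut_X^0\cong\mu_q$ for a power $q=p^n$, and that for $q\ge3$
\begin{equation}\label{martinbound}
g(C)\ \ge\ g(\Ig(q))=\tfrac1{48}(p-1)(p^{2n-1}-12p^{n-1}+1)+1-\tfrac12h_p .
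\end{equation}
Here $\Ig(q)$ is the Igusa curve, $h_p$ is the number of supersingular $j$-invariants if $p\ge5$, $h_3=4/3$ and $h_2=11/8$. He also showed that the length of $\ker(f_*)$ divides the multiplicity of every additive or supersingular fiber. These are necessary conditions, and they leave the following open.

\begin{Questionx}
Which non-isotrivial elliptic surfaces carry a vertical action of $\mu_q$? Does every $q$ occur, and what is the optimal form of \eqref{martinbound}?
\end{Questionx}

Martin's examples of such actions have $q=2$ and come from Enriques surfaces. The problem of finding examples with $q>2$ is raised in \cite[Remark 5.8]{Mar}. Stadlmayr's recent classification of rational genus one fibrations with vector fields in odd characteristic \cite{Sta} contains Halphen surfaces with $\Aut_X^0\cong\mu_3$ and $\mu_5$, whose multiple fibers are $3\,{\rm III}^*$ and $5\,{\rm II}^*$. We know of no non-isotrivial example in the literature with $q=4$ or $q>5$. For isotrivial surfaces, see \cite{FM,FMM}.

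To state our answers, let $E$ be the Jacobian of the generic fiber of $f$, an elliptic curve over $K=k(C)$. For $P\in C$, let $K_P$ be the completion of $K$, let $v_P(\Delta)$ be the valuation of the minimal discriminant, and let $\delta_P$ be the Swan conductor. The generic fiber defines a class $\xi_P\in H^1(K_P,E)$, whose order is the multiplicity $m_P$ of the fiber over $P$. Let $S\subset C$ be the set of points where $E$ has additive or good supersingular reduction. An embedding $\mu_q\subset E$ gives Kummer maps
$$\kappa_P\colon K_P^\times/K_P^{\times q}=H^1(K_P,\mu_q)\longrightarrow H^1(K_P,E).$$
We call $E$ \emph{$q$-mild} at $P$ if
$$\delta_P=0\qquad\text{or}\qquad (q,v_P(\Delta))\in\{(2,4),(3,3)\}.$$
This condition is automatic for $p\ge5$.

\begin{Theoremx}[{\bf A}]
Let $f\colon X\to C$ be a non-isotrivial elliptic surface and let $q=p^n>1$. Then $\mu_q\subseteq\ker(f_*)$ if and only if $\mu_q\subset E$ and, for every $P\in S$, the curve $E$ is $q$-mild at $P$ and one of the following holds for some uniformizer $t$ of $K_P$:
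\begin{enumerate}[(a)]
\item $\kappa_P(t)$ is a multiple of $\xi_P$.
\item $E$ has good reduction at $P$, $m_P$ is a power of $p$, and $\kappa_P(1+t)$ is a multiple of $\xi_P$.
\end{enumerate}
\end{Theoremx}

Theorem (A) determines $\ker(f_*)$ for every non-isotrivial elliptic surface. It leads to the following classification.

\begin{Theoremx}[{\bf B}]
Let $E$ be a non-isotrivial elliptic curve over $k(C)$, let $q=p^n>1$, and let $(m_P)_{P\in C}$ be positive integers, almost all equal to $1$. There is an elliptic surface $f\colon X\to C$ with Jacobian $E$, multiplicities $m_P$ and $\Aut_X^0=\ker(f_*)\cong\mu_q$ if and only if
\begin{enumerate}[(i)]
\item $\mu_q\subset E$,
\item $E$ is $q$-mild at every point, and
\item $q\mid m_P$ for all $P\in S$, and $m_P$ is a power of $p$ if the reduction at $P$ is additive.
\end{enumerate}
\end{Theoremx}

Our third result is the optimal form of \eqref{martinbound}.

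\begin{Theoremx}[{\bf C}]
For every $q=p^n>1$ there is a non-isotrivial elliptic surface $X\to C$ over $k$ with $\Aut_X^0\cong\mu_q$. The smallest possible genus of $C$ is
$$
\begin{cases}
g(\Ig(q)) & \text{if } p\ge5,\\[2pt]
3\,g(\Ig(q))=\frac1{24}(q-3)(q-9) & \text{if } p=3,\\[2pt]
8\,g(\Ig(q))-2=\frac1{12}(q-4)(q-8)-2 & \text{if } p=2 \text{ and } q\ge16,\\[2pt]
0 & \text{if } q\in\{2,4,8\}.
\end{cases}
$$
If $p\ge5$, a curve $C$ occurs if and only if it admits a non-constant map to $\Ig(q)$.
\end{Theoremx}

For $q=16,27,32$, for instance, the minimal genera are $6,18,54$, whereas \eqref{martinbound} gives $1,6,7$.

Martin \cite[Theorem (A)]{Mar} also proved that $h^0(X,T_X)\le4$ if the generic fiber is ordinary or there are no multiple fibers, and that $h^0(X,T_X)$ is unbounded otherwise. The following bound needs neither hypothesis.

\begin{Theoremx}[{\bf D}]
Every elliptic surface $X$ over $k$ satisfies
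$$h^0(X,T_X)\le\max\Big\{4,\ 1+\frac{p_g(X)+1}{p-1}\Big\}.$$
For every $r\ge4$, equality holds for some elliptic surface with $h^0(X,T_X)=r$.
\end{Theoremx}

\begin{Remark}
By \cite[Theorem (C)]{Mar}, a non-isotrivial surface can have $\ker(f_*)\ne\Aut_X^0$ only if $\Aut_X^0$ is $\mu_2$ or $\mu_3$, $C\cong\PP^1$, and $f$ has exactly two singular fibers, from one of four explicit series. We do not classify these horizontal actions. They do not affect Theorem (C).
\end{Remark}

Section \ref{generalities} collects the results we quote and develops the local tools. In Section \ref{vertical} we decide when translation by $\mu_q$ extends over a given fiber. Section \ref{igusa} finds the covers of Igusa curves of least genus that remove the wild ramification in characteristics $2$ and $3$. One computation needed there is postponed to Section \ref{appendix}. The local classes and surfaces used for Theorems (B) and (D) are constructed in Section \ref{examples}, and the theorems are deduced in Section \ref{proofs}.

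\section{Generalities}\label{generalities}

\subsection{Elliptic surfaces and torsors}
We write $\Fr$ and $V$ for Frobenius and Verschiebung, and $e(\cdot)$ for the $\ell$-adic Euler characteristic. Cohomology of group schemes is flat cohomology. We use the following known results.

\begin{enumerate}[(F1)]
\item Let $f$ be non-isotrivial. Then $\Aut_X^0\cong\mu_{p^r}$ for some $r\ge0$, and $\Aut_X^0=\ker(f_*)$ if $p^r\ge4$. Hence this equality holds whenever $\ker(f_*)\ne1$. A subgroup $\mu_q\subseteq\ker(f_*)$ acts on the generic fiber by translation through an embedding $\mu_q\subset E$, and then $q\mid m_P$ for $P\in S$. See \cite[Theorems (B), (C), Lemma 3.5 and Theorem 3.16]{Mar}.

\item A torsor of order $m$ under an elliptic curve over $k((t))$ of Kodaira type $T$ has reduction type $mT$. Every $m$ occurs if $T={\rm I}_r$, and exactly the powers of $p$ occur if $T$ is additive. See \cite[\S6, in particular Theorem 6.6 and Corollary 6.7]{LLR}. If the Jacobian has good reduction, the reduced special fiber is isogenous to that of the Jacobian.

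\item Ogg's formula states $v(\Delta)=e(F)+\delta$ for a fiber $F$. An additive fiber has $\delta=0$ exactly if $p\ge5$, or $p=3$ and the type is ${\rm III},{\rm III}^*,{\rm I}_r^*$, or $p=2$ and the type is ${\rm IV},{\rm IV}^*$. See \cite[\S2.3]{Mar}. The number $\delta$ is invariant under isogeny.

\item By the canonical bundle formula \cite{BM}, $\omega_X$ has degree zero on all fiber components and $\deg f_*\omega_X\ge2g(C)-2$. The multiplicity $m$ of a fiber $mF$ is a power of $p$ times the order of $\OO_F(F)$.

\item If $E/K$ is not isotrivial, then $H^1(K,E)\to\bigoplus_PH^1(K_P,E)$ is surjective. This is Ogg--Shafarevich theory \cite[Corollary 5.4.6]{CD}. For the $p$-primary part see also \cite{Suz}: the obstruction lies in $H^2$ of the N\'eron model, which is dual to the Tate module of the finitely generated group $E(K)$ and so vanishes.
\end{enumerate}

\subsection{Kummer classes}\label{setup}
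The following notation is in force until the end of Section \ref{vertical}. Let $R=k[[t]]$, with fraction field $L$ and valuation $v$. Let $E$ be an elliptic curve over $L$ with an embedding $\mu_q\subset E$, where $q=p^n>1$. Then $\mu_q=\ker\Fr^n$, and we put $A=E/\mu_q=E^{(q)}$. There is an exact sequence
$$A(L)\longrightarrow L^\times/L^{\times q}\xrightarrow{\ \kappa\ }H^1(L,E)\xrightarrow{\ \Fr^n_*\ }H^1(L,A).$$
Let $X_L$ be an $E$-torsor, with class $\xi$ of order $m$. Then $Y_L=X_L/\mu_q$ is an $A$-torsor with class $\Fr^n_*\xi$ (compare \cite{Mit}). We denote its order by $m'$. Thus $m/m'$ divides $q$ and
\begin{equation}\label{intersection}
\langle\xi\rangle\cap\im\kappa=\langle m'\xi\rangle .
\end{equation}
Let $X$ and $Y$ be the minimal regular models over $R$. All models are proper.

The function field of $X_L$ is $L(Y_L)(z)$, where $z$ has weight $1$ for $\mu_q$ and $z^q=\varphi\in L(Y_L)$. Since $X_L\to Y_L$ is a $\mu_q$-torsor, the divisor of $\varphi$ on $Y_L$ is divisible by $q$. We may multiply $\varphi$ by $q$-th powers, and we do so whenever we evaluate it at a point. The absolute differential form
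$$\eta=d\varphi/\varphi$$
does not depend on this choice. Finally, put
$$\Phi(L)=L^\times\big/L^{\times q}(1+t^2R)\cong\ZZ/q\ZZ\times k .$$
A unit of $R$ is non-trivial in $\Phi(L)$ exactly if its differential does not vanish at the closed point. In that case it has the class of $1+t'$ for a uniformizer $t'$.

\begin{Lemma}\label{norm}
\begin{enumerate}[(i)]
\item If $L'/L$ is finite separable and $y\in Y_L(L')$, then $[L':L]\,\xi=\kappa(\Nm_{L'/L}\varphi(y))$.
\item Let $\Gamma$ be a component of multiplicity $d$ of the special fiber of a regular model of $Y_L$. A general point of $\Gamma$ lies on a horizontal curve which is transversal to $\Gamma$ and generically separable of degree $d$ over $R$. In particular, $d\xi=\kappa(u)$ for some $u$ with $v(u)=\ord_\Gamma\varphi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The fiber of $X_L\to Y_L$ over $y$ is the $\mu_q$-torsor with class $\varphi(y)$, and it embeds equivariantly into $X_{L'}$. So $\xi_{L'}=\kappa(\varphi(y))$, and (i) follows by corestriction.

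For (ii), take formal coordinates with $\Gamma=\{x_1=0\}$. If $t(x_1,0)\notin k[[x_1^p]]$, use the curve $x_2=0$. Otherwise $(\partial t/\partial x_2)(x_1,0)$ is non-zero, say of order $b$, because $Y_L$ is smooth. Then use $x_2=x_1^a$ with $a>b$ and $p\nmid a+b$.
\end{proof}

The construction of the curve in (ii) applies to any regular model of a smooth curve over $L$.

\begin{Lemma}\label{conormal}
Assume that $E$ has good supersingular reduction and that $q\mid\ord_{F'}\varphi$, where $F'$ is the reduced special fiber of $Y$. Then $\eta$ is regular on $Y$, and its restriction to $F'$ is a section of the conormal bundle $\OO_{F'}(-F')$. Let $\Sigma$ be a horizontal curve transversal to $F'$, with function field $L'$. Then $\eta$ vanishes nowhere if $\varphi|_\Sigma\ne1$ in $\Phi(L')$, and vanishes along $F'$ otherwise.
\end{Lemma}

\begin{proof}
Locally on $Y$, the function $\varphi$ is a unit times a $q$-th power. So $\eta$ is regular, and its image in $\Omega_{F'}$ is fixed by the Cartier operator. This image is zero since $F'$ is supersingular. The conormal bundle has degree zero, so a section of it vanishes everywhere or nowhere. We can test this at $\Sigma\cap F'$ by restricting $\eta$ to $\Sigma$.
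\end{proof}

\begin{Lemma}\label{wildmild}
Assume that $E$ is $q$-mild with $\delta>0$, so that $q=p\le3$. If $p=3$, then $A$ has type ${\rm IV}^*$ and $v(\Delta_A)=9$. If $p=2$, then $A$ has type ${\rm I}_0^*$ or ${\rm I}_1^*$ and $v(\Delta_A)=8$. In both cases, a point $Q\in A(L)$ of order $p$ specializes to the identity component.
\end{Lemma}

\begin{proof}
Take a minimal Weierstrass equation of $E$ whose reduction is singular at $(0,0)$. Its Frobenius twist has discriminant of valuation $9$, respectively $8$, so it is minimal. We have $\delta=1$, respectively $\delta\in\{1,2\}$, and (F3) gives the type of $A$.

It remains to show $v(x(Q))\le0$. If $p=2$, then $t$ divides $a_1,a_3,a_4,a_6$ and $\Delta=a_1^4b_8+a_1^3a_3^3+a_3^4$. So $v(a_3)=1$, and $x(Q)=(a_3/a_1)^2$ has valuation at most $0$. If $p=3$, we can take $y^2=x^3+a_2x^2+a_4x+a_6$ with $t\mid a_i$. Then $\Delta=a_2^2a_4^2-a_2^3a_6-a_4^3$, so $v(a_4)=1$. The Hasse invariant $a_2$ is a square because $\mu_3\subset E$, so $v(a_2)\ge2$. The $3$-division polynomial gives $x(Q)=a_4^2/a_2-a_6$, which has valuation at most $0$.
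\end{proof}

\begin{Lemma}\label{kernel}
Assume that $E$ is $q$-mild, with additive or good supersingular reduction, and let $\kappa(u)=0$. Then $q\mid v(u)$. If the reduction is good, then $u=1$ in $\Phi(L)$.
\end{Lemma}

\begin{proof}
Take $X_L=E$ and $Y_L=A$. Then $\ker\kappa$ consists of the classes $\varphi(y)$ with $y\in A(L)$, and the class $\varphi(O)$ is trivial. Suppose that $\divi(\varphi)$ is congruent modulo $q$ to $r$ times the special fiber of $Y$. Then $v(\varphi(y))\equiv r$ for all $y$, and taking $y=O$ gives $r\equiv0$.

This supposition holds for good reduction. It also holds if $\delta>0$. Indeed, we may then take $\divi(\varphi)=p(\overline Q-\overline O)+Z$ with $Z$ vertical. By Lemma \ref{wildmild}, $Z$ is orthogonal to all components, so it is a multiple of the fiber.

Suppose that the reduction is additive and $\delta=0$. It is not potentially multiplicative: otherwise $p$ would be odd and $E$ would be a non-trivial quadratic twist of a Tate curve, which does not contain $\mu_p$. So $E$ acquires good reduction over an extension of degree prime to $p$, and we apply the previous case there.

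The last assertion follows from Lemma \ref{conormal}, applied first to the section $O$ and then to the section $y$.
\end{proof}

\subsection{Counting zeroes along a fiber}
Since $t$ is a $p$-basis of $R$, the sheaf $\Omega_{Y/k}$ is locally free of rank two. Let $\alpha$ be a rational section of this sheaf or of its dual, which is regular and nowhere zero on $Y_L$. Let $Z_\alpha$ be its divisor and $W_\alpha$ the finite scheme of zeroes that remains after dividing by local equations of $Z_\alpha$. Put
$$c(\alpha)=\length(W_\alpha)-Z_\alpha^2 .$$
The next lemma applies to the minimal regular model of any genus one curve over $L$, with $\Delta$ the minimal discriminant of its Jacobian.

\begin{Lemma}\label{count}
We have $c(\alpha)=v(\Delta)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\alpha$ is a vector field generating $T_{Y_L/L}$.
\item $\alpha$ is a $1$-form such that $\alpha$ and $dt$ form a basis of $\Omega_{Y/k}$ on $Y_L$.
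\end{enumerate}
\end{Lemma}

\begin{proof}
The canonical class is numerically trivial, so $c(dt)$ is the degree of the localized top Chern class of the section $dt$. By Bloch's conductor formula \cite{Blo}, this degree is $e(Y_k)+\delta=v(\Delta)$.

In case (i), contraction of $\alpha$ with a suitable $2$-form gives $dt$. The divisor of this $2$-form is vertical and numerically trivial, so $c(\alpha)=c(dt)$.

In case (ii), multiply $\alpha$ by a power of $t$ to make it regular. Let $H=\divi(\alpha\wedge dt)$, and let $\mathcal G$ be the cokernel of $(\alpha,dt)\colon\OO_Y^2\to\Omega_{Y/k}$. The exact sequence
$$0\to\OO_Y(Z_\alpha)\to\Omega_{Y/k}\to I_{W_\alpha}(H-Z_\alpha)\to0$$
and Riemann--Roch give
$$\chi(\mathcal G)=\tfrac12Z_\alpha^2+\tfrac12(H-Z_\alpha)^2-\length(W_\alpha)=-c(\alpha).$$
By symmetry, $\chi(\mathcal G)=-c(dt)$.
\end{proof}

\section{The vertical component: extension over a fiber}\label{vertical}

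Translation by $\mu_q$ is a $\ZZ/q\ZZ$-grading of the function field of $X_L$. The action extends to a model exactly if the structure sheaf of that model is a graded subsheaf of the function field.

\subsection{Sufficient conditions}

\begin{Proposition}\label{semistable}
If $E$ has good ordinary or multiplicative reduction, the action extends to $X$.
\end{Proposition}

\begin{proof}
Let $\mathcal E$ be the identity component of the N\'eron model. We recall why it acts on $X$. Let $R_1$ be the local ring of $\mathcal E$ at the generic point of its special fiber. Then $X_{R_1}$ is again regular and minimal, so translation by the generic point extends to it. Hence the action is defined on $U\times_RX$ for an open $U\subset\mathcal E$ meeting the special fiber. The group $\mathcal E(R)$ acts on $X$, and translating $U$ by it shows that the action is defined everywhere.

The kernel of $\Fr^n$ on $\mathcal E$ is finite and flat with special fiber $\mu_q$, so it is $\mu_{q,R}$. Thus the given embedding extends to $\mu_{q,R}\subset\mathcal E$.
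\end{proof}

Let $y$ be a closed point of a regular model of $Y_L$. We call $\varphi$ \emph{monomial at $y$} if, in suitable formal coordinates and up to a $q$-th power, it is
$$x_1^ax_2^b\ \text{ with } p\nmid a,\qquad\text{or}\qquad x_1^a(1+x_2).$$
This holds if $\varphi$ is a unit at $y$ and $\eta$ does not vanish at $y$. It also holds if the fiber has simple normal crossings and $y$ lies on a component $\Gamma$ with $p\nmid\ord_\Gamma\varphi$, since a unit can then be absorbed into $x_1$.

\begin{Lemma}\label{monomial}
If $\varphi$ is monomial at every closed point of some regular model $Y'$ of $Y_L$, then the action extends to $X$.
\end{Lemma}

\begin{proof}
Let $X'$ be the normalization of $Y'$ in the function field of $X_L$. At each closed point, the pair $(Y',\varphi)$ is formally isomorphic to $(\mathbb A^2,x_1^ax_2^b)$ at $(0,0)$ or $(0,1)$, with $(a,b)\not\equiv0\bmod p$. The normalization of $\mathbb A^2$ in the $q$-th root of this monomial is a toric surface with character lattice $\ZZ^2+\ZZ\frac1q(a,b)$, and $\mu_q$ acts on it through the torus. Normalization commutes with completion, so $\OO_{X'}$ is graded.

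A toric surface singularity is resolved by blowing up a monomial ideal, and such an ideal is homogeneous. So the action lifts to a resolution of $X'$. This resolution maps to $X$, and the direct image $\OO_X$ of its structure sheaf is graded.
\end{proof}

\begin{Proposition}\label{uniformizer}
Assume that $E$ is $q$-mild, with additive or good supersingular reduction. If $\kappa(t)\in\langle\xi\rangle$ for some uniformizer $t$, then the action extends to $X$.
\end{Proposition}

\begin{proof}
Write $m'\xi=\kappa(u)$ and $r=v(u)$. By \eqref{intersection} and Lemma \ref{kernel}, $p\nmid r$. Let $Y'$ be the minimal simple normal crossings model of $Y_L$. By (F2), its special fiber is $m'\sum n_i\Gamma_i$, where the $n_i$ are the multiplicities for $A$. Lemma \ref{norm}(ii) gives $\kappa(u^{n_i})=m'n_i\xi=\kappa(u_i)$ with $v(u_i)=\ord_{\Gamma_i}\varphi$. So by Lemma \ref{kernel},
$$\ord_{\Gamma_i}\varphi\equiv rn_i\pmod q .$$
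Let $B$ be the union of the $\Gamma_i$ with $p\nmid n_i$. Then $\varphi$ is monomial at all points of $B$. The form $\eta$ has logarithmic poles with non-zero residues along $B$ and is regular elsewhere. By Lemma \ref{monomial}, it suffices to treat the closed points $y\notin B$.

\smallskip
\emph{Case $\delta=0$.} By (F3), a multiplicity $n_i$ is divisible by $p$ only for type ${\rm IV}^*$ with $p=2$, type ${\rm III}^*$ with $p=3$, and type ${\rm II}^*$ with $p=5$. In each case, such a component $\Gamma_i\cong\PP^1$ meets exactly two other components, both in $B$. So $\eta$ restricts to a form on $\Gamma_i$ with exactly two simple poles, and hence without zeroes. At $y\in\Gamma_i\setminus B$, write $\varphi=x_1^a\epsilon$ up to a $q$-th power, with $\Gamma_i=\{x_1=0\}$ and $\epsilon(y)=1$. Then $\eta=d\epsilon/\epsilon$. Therefore $x_1$ and $\epsilon-1$ are coordinates, and $\varphi$ is monomial at $y$.

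\smallskip
\emph{Case $\delta>0$.} By Lemma \ref{wildmild}, $q=p$ and $Y'=Y$. Every component outside $B$ meets $B$, so $\eta$ does not vanish along it. Hence $Z_\eta=-B$. Since $X_L$ is geometrically reduced, $\eta$ induces a non-zero regular form on $Y_L$ over $L$. So Lemma \ref{count}(ii) applies to $\eta$.

If $p=2$, then $B$ consists of four disjoint $(-2)$-curves, and $\length(W_\eta)=8-8=0$. If $p=3$, then $B$ consists of three disjoint chains of two $(-2)$-curves, and $\length(W_\eta)=9-6=3$. The three nodes of $B$ lie in $W_\eta$, so they exhaust it. In both cases $\eta$ has no zero outside $B$. There $\varphi$ is a unit up to a $p$-th power, so it is monomial.
\end{proof}

\subsection{Free actions along supersingular fibers}
We need splitting fields whose norm maps are known to first order. We find them from the thickenings of a multiple fiber, a method going back to Raynaud (see \cite{Tong}).

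\begin{Lemma}\label{tower}
Let $A$ be an elliptic curve over $L$ with good supersingular reduction. An $A$-torsor of order $p^s$ is split by a separable extension $L'/L$ of degree $p^s$ such that the norm induces an isomorphism $\Phi(L')\to\Phi(L)$.
\end{Lemma}

\begin{proof}
If a class $\zeta$ has order $p^s$ and an extension of degree $p$ splits $p^{s-1}\zeta$, then $\zeta$ has order exactly $p^{s-1}$ over that extension, by corestriction. So we may assume $s=1$.

Let $Y$ be the minimal regular model, with special fiber $pF'$. As $F'$ is supersingular, its normal bundle, which is $p$-torsion, is trivial. Choose local equations $x_i$ of $F'$ with $x_i/x_l=1$ on $F'$. The units $t/x_i^p$ then agree on $pF'$. After rescaling, they equal $1$ on $F'$. We claim that they equal $1$ on $pF'$.

Otherwise there are $1\le j\le p-1$ and a constant $c\in k^\times$, both independent of $i$, with
$$t=x_i^p+cx_i^{p+j}+b_ix_i^{p+j+1}$$
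for regular functions $b_i$. On the formal completion of $Y$ along $F'$, we look for solutions of $T^p+cT^{p+j}=t$ of the form $T=x_i(1+x_i\lambda_i)$. Having this form is independent of $i$, and on $F'$ the unknowns $\lambda_i$ differ by translations. After division by $x_i^{p+j+1}$, the equation becomes a polynomial equation in $\lambda_i$ whose restriction to $F'$ is
$$cj\lambda_i=b_i\quad\text{if } j<p-1,\qquad\qquad \lambda_i^p-c\lambda_i=b_i\quad\text{if } j=p-1.$$
In the first case there is a unique solution on $F'$. In the second case the solutions form a $\ZZ/p\ZZ$-torsor over $F'$, which is trivial because $F'$ is supersingular. By Hensel's lemma, a solution on $F'$ lifts uniquely to the formal completion. By the theorem on formal functions, the resulting $T$ lies in $R$. But $T$ vanishes to order $1$ along $F'$, whereas elements of $R$ vanish to order divisible by $p$. This proves the claim.

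Now take a generically separable curve $\Spec R'$ transversal to $F'$, as in Lemma \ref{norm}(ii). By the claim, it has a uniformizer $x$ with $R'/t^2\cong(R/t^2)[x]/(x^p-t)$. Modulo $t^2$, the norm is therefore the $p$-th power map, and
$$\Nm(1+ax+\cdots)\equiv1+a^pt\pmod{t^2}.$$
Since the norm also sends uniformizers to uniformizers, the lemma follows.
\end{proof}

\begin{Proposition}\label{free}
Assume that $E$ has good supersingular reduction. The following are equivalent, and they imply that the action extends to $X$.
\begin{enumerate}[(i)]
\item $q\mid\ord_{F'}\varphi$, and $\eta$ vanishes nowhere on $Y$.
\item $m$ is a power of $p$, and $\kappa(1+t)\in\langle\xi\rangle$ for some uniformizer $t$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Under (i), the action extends by Lemma \ref{monomial}, and the normal bundle of $F'$ is trivial by Lemma \ref{conormal}. So by (F4), either condition implies that $m'$ and $m$ are powers of $p$. Assume this.

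Choose a splitting field $L'$ of $Y_L$ as in Lemma \ref{tower} and a point $y\in Y_L(L')$. As $[L':L]=m'$, the closure of $y$ is transversal to $F'$. By Lemma \ref{conormal}, condition (i) says that $\varphi(y)$ is a non-trivial element of the subgroup $k\subset\Phi(L')$ of classes of units. Equivalently, $u=\Nm\varphi(y)$ is a non-trivial element of $k\subset\Phi(L)$.

On the other hand, $m'\xi=\kappa(u)$. By \eqref{intersection} and Lemma \ref{kernel}, condition (ii) says that some power $u^i$ is a non-trivial element of $k\subset\Phi(L)$. Such an element is not a $p$-th power in $\Phi(L)$, so $p\nmid i$. The two conditions therefore agree.
\end{proof}

\subsection{Necessary conditions}
The comparison of fixed points with Ogg's formula in the next proof follows \cite[proof of Theorem 4.8]{Mar}, where it is made for fibrations with two singular fibers.

\begin{Proposition}\label{necessary}
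Let $X$ be the base change to $R=\widehat\OO_{C,P}$ of an elliptic surface to which translation by $\mu_q$ extends, and let $P\in S$. Then $E$ is $q$-mild, and (a) or (b) of Theorem (A) holds.
\end{Proposition}

\begin{proof}
The fixed locus $X^{\mu_p}$ is smooth over $k$, because $\mu_p$ is linearly reductive. It is the zero scheme of a vector field generating $T_{X_L/L}$. By Lemma \ref{count}(i) and adjunction, $e(X^{\mu_p})=v(\Delta)$.

The group $\mu_q$ acts on each connected component of $X^{\mu_p}$. Such a component is a point, a supersingular elliptic curve, or $\PP^1$. The action is trivial in the first two cases. In the third it is trivial or has two fixed points. Hence $\mu_q$ has a fixed point if $\mu_p$ does, and
$$e(X^{\mu_q})=v(\Delta)=e(X_k)+\delta .$$
By \cite[Proposition 2.35]{Mar}, an additive fiber satisfies $e(X^{\mu_q})=e(X_k)$, unless $q=3$ and $e(X^{\mu_q})=3$, or $q=2$ and $e(X^{\mu_q})\le4$. Additive fibers in characteristic $2$ have $v(\Delta)\ge4$. Thus $E$ is $q$-mild.

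Suppose that $\mu_q$ has a fixed point. Choose homogeneous parameters $x_1,x_2$ there. As the action is faithful, we may assume that their weights are $c$ and $ca$, with $p\nmid c$ and $a\ge1$. Let $\nu$ be the monomial valuation with $\nu(x_1)=1$ and $\nu(x_2)=a$. A homogeneous rational function $h$ has weight $c\nu(h)$ modulo $q$. Hence $\nu/q$ restricts to a normalized divisorial valuation of $L(Y_L)$, and its value $\nu(z)$ on $\varphi$ is prime to $p$. This valuation belongs to a component of the special fiber of a regular model of $Y_L$ \cite[Theorem 8.3.26]{Liu}. By Lemma \ref{norm}(ii), $\langle\xi\rangle$ contains a class $\kappa(u)$ with $p\nmid v(u)$. Some power of $u$ is a uniformizer modulo $q$-th powers, so (a) holds.

If there is no fixed point, then $v(\Delta)=0$ and the action is free. The quotient $X/\mu_q$ is a regular model of $Y_L$ with irreducible special fiber, so it equals $Y$. The torsor $X\to Y$ is locally given by $z^q=\varphi$ with $\varphi$ a unit. Since $X$ is regular, $d\varphi$ vanishes nowhere. Proposition \ref{free} gives (b).
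\end{proof}

\section{Covers of Igusa curves}\label{igusa}

Let $q\ge3$ and $I=\Ig(q)$. We recall from \cite{Igu} and \cite[Chapter 12]{KM} that a non-isotrivial elliptic curve over $k(C)$ contains $\mu_q$ exactly if it is the pullback of the universal curve along a non-constant map $\pi\colon C\to I$. We call $\pi$ \emph{taming} if this pullback has $\delta_P=0$ for all $P\in C$.

In this section $p\in\{2,3\}$. Then $I$ is a Galois cover of the $j$-line, whose group $(\ZZ/q\ZZ)^\times/\pm1$ is a $p$-group. It is totally ramified over the supersingular value $j=0$. Let $s\in I$ be the point over $j=0$, and let $L$ be the completion of $k(I)$ at $s$. Formula \eqref{martinbound} reads
\begin{equation}\label{genera}
g(I)=\tfrac1{72}(q-3)(q-9)\ \text{ if } p=3,\qquad g(I)=\tfrac1{96}(q-4)(q-8)\ \text{ if } p=2 .
\end{equation}

\subsection{The local extension and the lower bound}
Put $w=1/j$ and fix the following notation.
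$$
\begin{array}{|c|l|c|c|c|}\hline
p & E_w & \ell & N=\ell^2-1 & d\\ \hline
3 & y^2=x^3+x^2-w & 2 & 3 & 3\\ \hline
2 & y^2+xy=x^3+w & 3 & 8 & 10\\ \hline
\end{array}
$$
The curve $E_w$ has invariant $j$ and is semistable for $w\ne\infty$. For $p=3$ it contains $\mu_3$, since its Hasse invariant is $1$. For $p=2$ it contains $\mu_4$, since $(w,w^2)$ has order $4$ on $E_w^{(4)}$. A non-trivial quadratic twist destroys these properties. So the universal curve over $k(I)$ is $E_w$. Let $\Theta=E_w[\ell]\setminus\{0\}$, an \'etale scheme of degree $N$.

\begin{Lemma}\label{different}
We have $\Theta_L=\Spec M$ for a field $M$, and $M/L$ has different exponent $d$. A map $\pi\colon C\to I$ is taming exactly if $M$ embeds into $K_P$ over $L$ for every $P\in\pi^{-1}(s)$.
\end{Lemma}

\begin{proof}
The Swan conductor vanishes exactly if the local Galois image in ${\rm SL}_2(\FF_\ell)$ has order prime to $p$. This means that the image is an $\ell$-group, or equivalently that it fixes a non-zero vector. So the second assertion follows from the first.

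Over $k(w)$, the scheme $\Theta$ is given by $w=x^3+x^2$ if $p=3$. If $p=2$, it is given by $w=x^4+x^3$ and $x=\sigma^2+\sigma$, where $\sigma=y/x+x$. These are polynomial maps of degree $N$, with $dw=2x\,dx$ and $dw=x^2d\sigma$ respectively. By Riemann--Hurwitz, the different exponent at infinity is $d$.

We show that this persists after base change to $L$, using the upper ramification filtration \cite[Chapters IV and VI]{Ser}. Let $G$ be the Galois group of $\Theta$ over $k((j))$. The conductor--discriminant formula gives
\begin{equation}\label{conductor}
d=N-1+\int_0^\infty\big(N-|\Theta/G^u|\big)\,du .
\end{equation}
A $p$-subgroup of ${\rm SL}_2(\FF_\ell)$ acts freely on $\Theta$. So the integrand is at least $N-N/p$ while $G^u\ne1$. It follows that $G^u=1$ for $u>3/4$.

The group $H$ of $L/k((j))$ is a totally ramified $p$-group, so $H^u=H$ for $u\le1$. Hence the compositum has group $G\times H$, with filtration $G^u\times H$ for $u\le1$. The Herbrand function of $L/k((j))$ is the identity on $[0,1]$. So $\Theta$ has the same Galois group over $L$, with the same filtration, and \eqref{conductor} gives the claim.
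\end{proof}

\begin{Proposition}\label{lower}
Let $g(I)\ge1$ and let $\pi\colon C\to I$ be taming. Then $g(C)\ge3g(I)$ if $p=3$, and $g(C)\ge8g(I)-2$ if $p=2$.
\end{Proposition}

\begin{proof}
Purely inseparable covers change neither the genus nor the condition in Lemma \ref{different}. So we may assume that $\pi$ is separable. For $P$ over $s$, the different exponent of $K_P/L$ is at least $d\,[K_P:M]$. Thus
$$2g(C)-2\ \ge\ \frac{\deg\pi}N\big(N(2g(I)-2)+d\big)\ \ge\ N(2g(I)-2)+d .$$
This gives $2g(C)\ge6g(I)-1$ for $p=3$ and $2g(C)\ge16g(I)-4$ for $p=2$.
\end{proof}

\subsection{Covers attaining the bound}
Let $U\subsetneq I$ be a dense open subset and $\LL$ a finite locally constant sheaf of $\FF_p$-vector spaces on $U$. The curve $I$ has $p$-cohomological dimension at most one \cite[Exp.~X, Corollaire 5.2]{SGA4}, so $H^2_c(U,\LL)=0$. Therefore
\begin{equation}\label{surj}
H^1(U,\LL)\longrightarrow\bigoplus_{P\in I\setminus U}H^1(k(I)_P,\LL)\quad\text{is surjective.}
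\end{equation}
We will view $\Theta_L$ as a torsor under a Galois module and extend that module to such a sheaf.

\begin{Proposition}\label{upper}
There is a taming map $C\to I$ with $g(C)=3g(I)$ if $p=3$, with $g(C)=0$ if $q=8$, and with $g(C)=8g(I)-2$ if $p=2$ and $q\ge16$.
\end{Proposition}

\begin{proof}
In each case we construct a cover of degree $N$ whose completion over $s$ is $M$. Such a cover is connected and taming by Lemma \ref{different}.

\smallskip
\emph{Case $p=3$.} The symmetric group on three letters is the affine group of $\FF_3$. So $\Theta_L$ is a torsor under $\FF_3$ twisted by the sign character. Since $d$ is odd, this is the unique non-trivial quadratic character of $L$. Choose $s'\ne s$ and a double cover of $I$ branched exactly at $s$ and $s'$. It defines a sheaf $\LL$ of rank one over $\FF_3$ on $I\setminus\{s,s'\}$. By \eqref{surj}, there is an $\LL$-torsor which is $\Theta_L$ at $s$ and trivial at $s'$. The resulting triple cover has $2g(C)-2=3(2g(I)-2)+3+1$.

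\smallskip
\emph{Case $q=8$.} Here $I\cong\PP^1$. Let $G\subseteq{\rm SL}_2(\FF_3)$ be the group of the Galois closure of $M/L$. By the Katz--Gabber theorem \cite{Katz}, this closure extends to a $G$-cover of $I$ with at most one further branch point, which is tame. Let $C\to I$ be the associated cover with fiber $\Theta$. The tame inertia group has order $1$ or $3$, so it has at least four orbits on $\Theta$. Hence $2g(C)-2\le-16+10+4$.

\smallskip
\emph{Case $p=2$ and $q\ge16$.} It suffices to find a cover of degree $8$ as above which is \'etale outside $s$, since then $2g(C)-2=8(2g(I)-2)+10$. Such covers pull back along $\Ig(q)\to\Ig(16)$, so we may assume $q=16$. Then $I$ has genus one and an automorphism of order $4$ fixing $s$. So $(I,s)$ is the supersingular elliptic curve, and $w$ has a pole of order $4$ at $s$.

Let $\omega\in\FF_4\setminus\FF_2$. For $(x,y)\in\Theta$, put $\theta=y/x+\omega x$ and $T=\theta^2+\theta$. Using $w=x^4+x^3$ we find
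$$T=\omega(x^2+x)=\omega w/x^2,\qquad T^4+wT=\omega w^2 .$$
The first formula shows that $\theta$ determines $(x,y)$. So $\Theta_L$ is a torsor under the kernel of the additive polynomial $(\theta^2+\theta)^4+w(\theta^2+\theta)$. By Proposition \ref{sheaf} below, this kernel extends to a locally constant sheaf $\LL$ on $I\setminus\{s\}$. By \eqref{surj}, $\Theta_L$ extends to an $\LL$-torsor, which is the required cover.
\end{proof}

\section{Examples}\label{examples}

\subsection{Local classes of prescribed order}
We return to the notation of Section \ref{setup}.

\begin{Lemma}\label{localclasses}
Assume that $E$ is $q$-mild, with additive or good supersingular reduction. Let $m$ be a multiple of $q$, and a power of $p$ in the additive case. Then there is a class $\xi\in H^1(L,E)$ of order $m$ with $\kappa(t)\in\langle\xi\rangle$. If $\delta=0$ and $pq\mid m$, we can arrange that $\Fr^{n+1}_*$ does not kill the subgroup of order $pq$ of $\langle\xi\rangle$.
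\end{Lemma}

\begin{proof}
The field $L$ has cohomological dimension one and trivial Brauer group. So $H^2(L,\mu_p)=H^2(L,\ZZ/p\ZZ)=0$. Hence $\Fr_*$ and $V_*$ are surjective on $H^1$, and $H^1(L,E)$ is $p$-divisible. By Lemma \ref{kernel}, $\kappa(t)$ has order $q$. We obtain $\xi$ by dividing $\kappa(t)$ repeatedly by $p$ and adding a class of order prime to $p$, which exists by (F2).

The first division by $p$ can be altered by any $p$-torsion class. So for the last claim we need a class $\zeta$ with $p\zeta=0$ and $\Fr_*^{n+1}\zeta\ne0$. Given $\chi\in H^1(L,\ZZ/p\ZZ)$, choose $\zeta$ such that $\Fr_*\zeta$ is the image of $\chi$ under $\ZZ/p\ZZ\cong\ker V\subset E^{(p)}$. Then $p\zeta=0$. Moreover, $\Fr_*^{n+1}\zeta$ is the image of $\chi$ under $\ZZ/p\ZZ\subset E^{(pq)}$. It vanishes only if $\chi$ is the class of a fiber of $V\colon E^{(pq)}\to E^{(q)}$ over an $L$-point.

Over a fixed tame extension, $E$ has good reduction. There these fibers extend to torsors under one finite flat, generically \'etale group scheme, so their discriminants are bounded. It is thus enough to take an Artin--Schreier class $\chi$ of large conductor.
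\end{proof}

\subsection{Surfaces with many vector fields}

\begin{Example}\label{many}
The following surfaces are variants of those in \cite[Example 5.3]{Mar}; see also \cite{FMM}. Let $E_0$ be a supersingular elliptic curve over $k$. The $\alpha_p$-torsor $E_0\to E_0^{(p)}$ is locally given by $z_i^p=h_i$, where the $dh_i$ vanish nowhere. Fix $a\ge1$, and let $t$ and $s=1/t$ be coordinates on $\PP^1$. Define $\pi\colon X\to E_0^{(p)}\times\PP^1$ by
$$z_i^p=h_i+t^{pa-1}\quad(t\ne\infty),\qquad\qquad \tilde z_i^{\,p}=s+s^{pa}h_i\quad(t\ne0),$$
where $\tilde z_i=s^az_i$. Both charts are smooth. The fibers of $f\colon X\to\PP^1$ are irreducible, and the geometric generic fiber is $E_0$. So $X$ is an elliptic surface.

The vector field $\partial/\partial z_i=s^a\,\partial/\partial\tilde z_i$ shows that $\ker(T_X\to f^*T_{\PP^1})\cong f^*\OO(a)$. By adjunction,
$$\omega_X\cong\pi^*\omega_{E_0^{(p)}\times\PP^1}\otimes f^*\OO((p-1)a)\cong f^*\OO((p-1)a-2).$$
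Hence $h^0(X,T_X)\ge a+1$ and $p_g(X)=(p-1)a-1$.
\end{Example}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem (A)]
By (F1), $\mu_q\subseteq\ker(f_*)$ means that $\mu_q\subset E$ and that translation by $\mu_q$ extends to $X$. By faithful flatness, extension can be checked over the rings $\widehat\OO_{C,P}$. The conditions are necessary by Proposition \ref{necessary}. They are sufficient by Proposition \ref{semistable} for $P\notin S$, by Proposition \ref{uniformizer} in case (a), and by Proposition \ref{free} in case (b).
\end{proof}

\begin{proof}[Proof of Theorem (B)]
Necessity follows from Theorem (A), (F1) and (F2).

Conversely, assume (i)--(iii). The set $S$ is finite, and it is non-empty because the $j$-map is surjective. Choose classes $\xi_P$ of order $m_P$, using Lemma \ref{localclasses} for $P\in S$ and (F2) otherwise. By (F5) they come from a torsor over $K$. Its minimal regular model $X$ has multiplicities $m_P$. By Theorem (A) and (F1), $\mu_q\subseteq\ker(f_*)=\Aut_X^0$.

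If one of (i)--(iii) fails for $pq$, this inclusion is an equality. Otherwise all $\delta_P$ vanish, and at one point $P\in S$ we choose $\xi_P$ as in the last sentence of Lemma \ref{localclasses}. Let $\kappa'$ be the Kummer map at $P$ for an embedding of $\mu_{pq}$ extending that of $\mu_q$. Then $\langle\xi_P\rangle\cap\im\kappa'$ has order $q$ and is generated by $\kappa_P(t)=\kappa'(t^p)$. By Lemma \ref{kernel} for $pq$, this group contains no class $\kappa'(t')$ with $t'$ a uniformizer. If the reduction is good, it contains no class $\kappa'(1+t')$ either. So $\mu_{pq}\not\subseteq\ker(f_*)$ by Theorem (A).
\end{proof}

\begin{proof}[Proof of Theorem (C)]
Let $q\ge4$. By (F1) and Theorem (B), a curve $C$ is the base of a non-isotrivial elliptic surface with $\Aut_X^0\cong\mu_q$ exactly if there is a taming map $C\to\Ig(q)$. For $p\ge5$, every non-constant map is taming, including the identity. This settles that case.

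For $p\le3$ and $q\ge16$, the minimal genus is given by Propositions \ref{lower} and \ref{upper} together with \eqref{genera}. For $q=8$ and $q=9$, Proposition \ref{upper} gives a non-isotrivial elliptic curve over $k(\PP^1)$ which contains $\mu_q$ and has all $\delta_P=0$. Applying Theorem (B) to these two curves shows that genus zero occurs for $q\in\{2,3,4,8,9\}$.
\end{proof}

\begin{proof}[Proof of Theorem (D)]
Let $\mathcal F=\ker(T_X\to f^*T_C)$. This is a saturated invertible subsheaf, closed under $p$-th powers, and $\mathcal N=f_*\mathcal F$ is a line bundle on $C$. If $h^0(\mathcal N)\le1$, then $h^0(T_X)\le1+h^0(T_C)\le4$. So assume $h^0(\mathcal N)\ge2$. Then $\deg\mathcal N\ge h^0(\mathcal N)-1\ge1$.

Let $\pi\colon X\to X'$ be the quotient by $\mathcal F$. Outside a finite set, we have $\omega_X\cong\pi^*\omega_{X'}\otimes\mathcal F^{p-1}$ by \cite[\S2]{RS}. A resolution $X''$ of $X'$ has a fibration $f''\colon X''\to C$, whose generic fiber is the Frobenius twist of that of $f$. By (F4) for its relatively minimal model, $\mathcal M=f''_*\omega_{X''}$ has degree at least $2g(C)-2$. We obtain a non-zero map $f^*(\mathcal M\otimes\mathcal N^{p-1})\to\omega_X$ outside a finite set, and hence on $X$. Thus
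\begin{equation}\label{degree}
\deg f_*\omega_X\ge2g(C)-2+(p-1)\deg\mathcal N .
\end{equation}
Riemann--Roch gives $p_g(X)\ge g(C)-1+(p-1)\deg\mathcal N$. Therefore
$$h^0(\mathcal F)=h^0(\mathcal N)\le1+\frac{p_g(X)+1}{p-1}.$$

It remains to bound the other vector fields. We have inclusions
$$T_X/\mathcal F\subseteq(\omega_X\otimes\mathcal F)^{-1}\subseteq f^*(f_*\omega_X\otimes\mathcal N)^{-1}.$$
By \eqref{degree}, the line bundle $f_*\omega_X\otimes\mathcal N$ has degree at least $2g(C)-2+p\deg\mathcal N\ge0$. If its degree is positive, then $h^0(T_X)=h^0(\mathcal F)$. If it is zero, then $\deg\mathcal N=1$ and $h^0(T_X)\le3$. This proves the bound. Example \ref{many} with $a=r-1$ attains it.
\end{proof}

\section{Appendix: A local system in characteristic two}\label{appendix}

Let $p=2$ and let $I$ be the elliptic curve $y^2+y=x^3$, with origin $\infty$. Put $t=x/y$ and $L=k((t))$. For $h\in L$ with a pole of order $4$ and $\varepsilon\in\{0,1\}$, let $\mathbb V(h,\varepsilon)$ be the Galois module of solutions $\theta$ of
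$$T^4+\varepsilon T^2+hT=0,\qquad T=\theta^2+\theta .$$

\begin{Proposition}\label{sheaf}
For every $w\in L$ with a pole of order $4$, the module $\mathbb V(w,0)$ extends to a locally constant sheaf of $\FF_2$-vector spaces on $I\setminus\{\infty\}$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a normal form.} Write $h=a^3t^{-4}(1+h_1t+\cdots)$ with $a\in k^\times$, and let $\Lambda=\{\zeta:\zeta^4=t^{-1}\zeta\}$. A non-zero root $T$ of $T^4+\varepsilon T^2+hT$ has valuation $-4/3$ and satisfies $T^3=h+\varepsilon T$. Taking cube roots, we see that the four roots are
$$T=a(t^{-1}+h_1)\zeta+\rho(\zeta)=a\zeta^4+ah_1\zeta+\rho(\zeta),\qquad\zeta\in\Lambda,$$
where $\rho(\zeta)$ has positive valuation. This condition determines $\rho$, so $\rho$ is additive and Galois equivariant. Adding $a^{1/2}\zeta^2+a^{1/4}\zeta+\sum_{i\ge0}\rho(\zeta)^{2^i}$ to $\theta$ gives
\begin{equation}\label{normalform}
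\mathbb V(h,\varepsilon)\cong\{(\zeta,\theta):\zeta\in\Lambda,\ \theta^2+\theta=\gamma\zeta\},\qquad\gamma=a^{1/4}+ah_1 .
\end{equation}
It therefore suffices to realize each $\gamma\in k$.

\smallskip
\emph{Step 2: the sheaf.} Choose $\beta\in k^\times$ with $\beta^{16}+\beta^7=\gamma$, and put $c=\beta^{12}$. Choose $x_0\in k$ with $x_0^4+x_0=c$. Put $u=x+x_0$ and $B=y+x_0^2x+y_0$, where $y_0\in k$. Then $B^2+B+u^3+cu^2$ is constant, and we choose $y_0$ so that
$$B^2+B=u^3+cu^2+1 .$$
Let $b=B^2+u^3=cu^2+B+1$. We claim that the roots of the additive polynomial
$$\Psi(Z)=Z^8+bZ^2+u^2Z$$
form the required Galois module over $k(I)$.

\smallskip
\emph{Step 3: no ramification at finite points.} This is clear where $u\ne0$. At a zero of $u$, the function $u$ is a uniformizer, and $B\equiv\omega\bmod u^2$ with $\omega\in\FF_4\setminus\FF_2$. So $b\equiv\omega^2+u^3\bmod u^4$. For each of the four elements $z\in k$ with $z^4=\omega z$ we get
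$$\Psi(z+z^2u)\equiv(z^8+\omega^2z^2)+(\omega^2z^4+z)u^2\equiv0\pmod{u^4}.$$
Moreover, $\Psi(u^2\lambda)=u^4(u^{12}\lambda^8+b\lambda^2+\lambda)$. By Hensel's lemma, $\Psi$ maps $u^2k[[u]]$ onto $u^4k[[u]]$ with kernel of order two. Each of the four approximate roots thus lifts to two roots, and $\Psi$ splits over $k[[u]]$.

\smallskip
\emph{Step 4: the module at infinity.} We have $u^2=t^{-4}(1+O(t^2))$ and $b/u^2=c+t+O(t^2)$. By Hensel's lemma, $\Psi$ has a root $Z_0\in k[[t]]^\times$ with $Z_0^{-1}=b/u^2+O(t^4)$. Put $h=u^2Z_0^{-7}$. Then $bZ_0^{-6}=1+h$, so
$$Z_0^{-8}\,\Psi(Z_0\theta)=\theta^8+(1+h)\theta^2+h\theta=T^4+T^2+hT .$$
The module at infinity is therefore $\mathbb V(h,1)$, with $h=c^7t^{-4}(1+c^{-1}t+\cdots)$. Taking $a=\beta^{28}$ in \eqref{normalform} gives the parameter $\beta^7+\beta^{16}=\gamma$.
\end{proof}

\end{document}
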